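\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\EG}{E\rtimes G}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}

\title{Dual algebras of \'etale groupoids and the Baum-Connes map:\\ a proof by one commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
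For a proper cocompact action of an \'etale groupoid, Benameur and Roy proved that the Roe ideal is Morita equivalent to the reduced groupoid $C^*$-algebra, and that the boundary map of the Higson-Roe sequence is compatible with the Baum-Connes map. We derive both results from one commutator identity for the cutoff isometry. The proof needs no estimate on averaged operators and no approximation of integral kernels. It treats the two parities together and applies to general Hilbert $G$-modules.
\end{abstract}

\section{Introduction}

This article gives a short proof of the theorem of M.-T.~Benameur and I.~Roy \cite{BR} which compares the Baum-Connes map of an \'etale groupoid with a boundary map in $K$-theory. The proof includes the Morita equivalence on which their statement rests.

When a countable group acts properly and cocompactly on a space, an equivariant $K$-homology class has an index in the $K$-theory of the reduced group $C^*$-algebra \cite{BCH}. This index can be obtained by Kasparov descent followed by the product with a canonical projection. It can also be obtained by Paschke duality followed by a boundary map, which is how it enters the analytic surgery sequence of N.~Higson and J.~Roe \cite{HR}. The two constructions were identified by Roe \cite{Roe}.

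Now let $G$ be an \'etale groupoid with unit space $X$, and let $Y$ be a proper, $G$-compact family of proper metric spaces over $X$. A Hilbert $G$-module $E$ with a non-degenerate equivariant representation of $C_0(Y)$ will be called a $(Y,G)$-module. To such a module, \cite{BR} attaches an extension
\begin{equation}\label{ext}
0\to C^*_G(Y,E)\to D^*_G(Y,E)\to Q^*_G(Y,E)\to 0,
\end{equation}
with boundary maps $\partial_*$, and Paschke-Higson maps $\cP_*$. The modules considered there are $\cE_Y$ and $\cE_{Y'}$, with fibers $L^2(Y_x)$ and $L^2(Y_x)\otimes\ell^2(G^x)$. All definitions are recalled below. The next two statements contain Theorems 1.1 and 1.2 of \cite{BR}.

\begin{theorem}\label{A}
For every $(Y,G)$-module $E$ there are a Hilbert $C^*_rG$-module $L_G$ and an isomorphism $C^*_G(Y,E)\cong\cK(L_G)$. They induce a map
$$\cM_*:K_*(C^*_G(Y,E))\longrightarrow K_*(C^*_rG).$$
If $E=\cE_{Y'}$, or if $E=\cE_Y$ and the action is free, then $L_G$ is full. In these cases $C^*_G(Y,E)$ is Morita equivalent to $C^*_rG$ and $\cM_*$ is an isomorphism.
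\end{theorem}

\begin{theorem}\label{B}
Let $\mu_Y$ be the Baum-Connes map of $Y$. For every countably generated $(Y,G)$-module $E$ and for $*=0,1$, we have a commutative square
$$
\begin{CD}
K_*(Q^*_G(Y,E)) @>\partial_*>> K_{*+1}(C^*_G(Y,E))\\
@V\cP_*VV @VV\cM_{*+1}V\\
KK_G^{*+1}(Y,X) @>\mu_Y>> K_{*+1}(C^*_rG).
\end{CD}
$$
\end{theorem}

Countable generation is the usual requirement on Kasparov cycles, and so is already part of the definition of $\cP_*$. We check in Remark \ref{same} that $\cM_*$ is the map used in \cite{BR}.

The proof in \cite{BR} extends that of Roe and has two separate halves. The first constructs a Connes-Skandalis module \cite{CS} and computes its tensor product with the regular representation. It then finds the compact operators of this module, by approximating kernels and by estimating an averaging operator. The second half embeds the module in the crossed product module $\EG$ and proves a compact perturbation lemma by a further computation.

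We work in $\EG$ from the start. A cutoff function $\chi^2$ gives an isometry $W$ whose range projection $p$ is the one defining $\mu_Y$. For an invariant operator $T$ of finite propagation we have
\begin{equation}\label{intro}
WTW^*-(T\otimes1)\,p=\bigl([\chi,T]\otimes1\bigr)\,p_f,
\end{equation}
where $p_f$ is an explicit adjointable operator on $\EG$. This identity shows three things at once:
\begin{itemize}
\item the algebra $D^*_G(Y,E)$ acts on $L_G=p(\EG)$;
\item the ideal $C^*_G(Y,E)$ acts by compact operators;
\item modulo compact operators, this action is the one which occurs in $\mu_Y$.
\end{itemize}
What remains is to check that rank one operators come from the Roe ideal, and that $L_G$ is full.

The ingredients are not new. The cutoff isometry and the commutator $[\chi,T]$ both occur in the compact perturbation argument of \cite{Roe,BR}. For groups, equivariant Roe algebras are compared with reduced crossed products by means of the regular representation and cutoff projections in the work of S.~Nishikawa \cite{Nishikawa}. Our fullness argument is the usual one with small supports, as in \cite{MRW}. The contribution here is to take $T\mapsto WTW^*$ as the definition of the Morita isomorphism, so that \eqref{intro} serves for both theorems.

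For discrete groups, comparisons of assembly maps are also given in the appendices of \cite{GWY} and \cite{AFS}, the latter following Roe's steps. Versions for \'etale groupoids with coefficients appear in recent work of L.~Guo \cite{Guo} and K.~Mao \cite{Mao1,Mao2}. We do not treat coefficients. We have been able to consult only excerpts of \cite{Guo,Mao2}, so the comparison of methods above does not extend to those papers.

\tableofcontents

\medskip
\noindent{\bf Preliminaries and notations.}
The groupoid $G$ and the space $Y$ are locally compact, Hausdorff and $\sigma$-compact. We put $G_x=s^{-1}(x)$, $G^x=r^{-1}(x)$ and $B=C^*_rG$. The unit space $X$ is open and closed in $G$, and the subalgebra $C_0(X)\subset B$ contains an approximate unit of $B$. Restriction of functions to $X$ extends to a conditional expectation $\varepsilon:B\to C_0(X)$. It is faithful, because the regular representations on the spaces $\ell^2(G_x)$ satisfy $\|\lambda_x(b)\delta_g\|^2=\varepsilon(b^*b)(r(g))$.

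We write $\cL$ and $\cK$ for adjointable and compact operators on Hilbert modules \cite{Lance}, and $\theta_{\xi,\eta}$ for the operator $\zeta\mapsto\xi\ip{\eta,\zeta}$. Besides basic Hilbert module theory and $KK$-theory, we use only the existence of cutoff functions \cite{Tu} and the definition of the descent map \cite{LeGall,Tu}. No result of \cite{BR} is used.

\section{Dual algebras and the crossed product module}

\subsection{Metric $G$-spaces and their dual algebras}

Throughout, $Y$ is a proper, $G$-compact right $G$-space with open surjective anchor map $\rho:Y\to X$ and fibers $Y_x$. It carries a continuous $G$-invariant function $d$ on $Y\times_\rho Y$ which metrizes each fiber. We assume that a closed subset of $Y$ is compact whenever its image in $X$ is compact and its fibers have uniformly bounded diameters. The distance between two subsets is the infimum of $d$ over pairs of points lying in a common fiber, with $\inf\emptyset=+\infty$. We fix the square root $\chi\in C_c(Y)$ of a cutoff function, so that $\chi\geq0$ and
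$$\sum_{g\in G^{\rho(y)}}\chi(yg)^2=1,\qquad y\in Y.$$

A $(Y,G)$-module $E$ is the module of $C_0$-sections of a continuous field of Hilbert spaces $(E_x)_{x\in X}$, with two further structures. The first is a continuous action of $G$ by unitaries $V_g:E_{s(g)}\to E_{r(g)}$. The second is a non-degenerate $C_0(X)$-linear representation of $C_0(Y)$, which we omit from the notation, such that $V_gfV_g^{-1}$ is the operator given by the function $y\mapsto f(yg)$ on $Y_{r(g)}$. An operator $T\in\cL(E)$ acts on each fiber, and we often write $T$ for $T_x$.

Let $E_c=C_c(Y)E$. This is the dense subspace of those $\xi$ such that $f\xi=\xi$ for some $f\in C_c(Y)$. The cutoff condition gives
\begin{equation}\label{one}
\sum_{h\in G_x}V_h^{-1}\chi^2V_h\,v=v,\qquad v\in C_c(Y_x)E_x,
\end{equation}
where the sum is finite because the action is proper.

\begin{example}
Fix a continuous invariant system $(\mu_x)$ of Radon measures of full support on the fibers $Y_x$. Let $Y'=\{(y,h)\in Y\times G:\rho(y)=r(h)\}$, with the action $(y,h)g=(yg,g^{-1}h)$. Give its fiber $Y_x\times G^x$ the product of $\mu_x$ and the counting measure. For $Z=Y$ or $Z=Y'$, the module $\cE_Z$ is the completion of $C_c(Z)$ for the fiberwise $L^2$ inner product. Here $(V_g\xi)(z)=\xi(zg)$, and $C_0(Y)$ acts by multiplication in the variable $y$.
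\end{example}

\begin{definition}
An operator $T\in\cL(E)$ is \emph{invariant} if $V_gT_{s(g)}=T_{r(g)}V_g$ for all $g\in G$. It has \emph{propagation at most $R$} if $uTv=0$ whenever $u,v\in C_0(Y)$ and $d(\supp u,\supp v)>R$.

The algebra $D^*_G(Y,E)$ is the norm closure of the set of invariant operators $T$ of finite propagation such that $[T,u]\in\cK(E)$ for all $u\in C_0(Y)$. The ideal $C^*_G(Y,E)$ consists of those $T\in D^*_G(Y,E)$ such that $Tu\in\cK(E)$ for all $u\in C_0(Y)$. The quotient is $Q^*_G(Y,E)$.
\end{definition}

\begin{lemma}\label{prop}
Let $T$ have propagation at most $R$, and let $u\in C_c(Y)$. The set $N$ of points at distance at most $R+1$ from $\supp u$ is compact. Every $f\in C_c(Y)$ equal to $1$ near $N$ satisfies
$$fu=u,\qquad uT=uTf,\qquad Tu=fTu.$$
In particular $TE_c\subset E_c$.
\end{lemma}

\begin{proof}
Put $K=\supp u$. The set $N$ is closed, being the projection of a closed subset of $Y\times K$. Its image $\rho(K)$ is compact, and its fibers have diameter at most $2R+2+\max_{K\times_\rho K}d$. So $N$ is compact. For $v\in C_c(Y)$, the support of $(1-f)v$ is at distance at least $R+1$ from $K$. Hence $uT(1-f)v=0=v(1-f)Tu$, and we conclude by non-degeneracy.
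\end{proof}

The lemma also shows that finite propagation is stable under products, so that $D^*_G(Y,E)$ is a $C^*$-algebra. Indeed, let $T,T'$ have propagation at most $R$, and let $u,u'\in C_c(Y)$ have supports more than $2R+2$ apart. The corresponding sets $N,N'$ are disjoint, so we may take $ff'=0$, and then $uTT'u'=uTff'T'u'=0$.

\subsection{The crossed product module and the cutoff isometry}

Let $\Gamma$ be the space of continuous compactly supported sections $g\mapsto\alpha(g)\in E_{r(g)}$ over $G$. The Hilbert $B$-module $\EG=E\otimes_{C_0(X)}B$ is the completion of $\Gamma$ for the operations
$$
(\alpha b)(g)=\sum_{h\in G_{s(g)}}\alpha(gh^{-1})\,b(h),\qquad
\ip{\alpha,\beta}_B(g)=\sum_{h\in G_{r(g)}}\ip{\alpha(h),\beta(hg)},
$$
where $b\in C_c(G)$. An operator $T\in\cL(E)$ acts on it by $((T\otimes1)\alpha)(g)=T\alpha(g)$. The descent construction uses the representation $\Pi:C_0(Y)\rtimes_rG\to\cL(\EG)$ given, for $\phi\in C_c(Y\rtimes G)$, by
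$$
(\Pi(\phi)\alpha)(g)=\sum_{k\in G^{r(g)}}\phi(\cdot,k)\,V_k\,\alpha(k^{-1}g).
$$
For $f\in C_c(Y)$, the function $e_f(y,k)=f(y)\chi(yk)$ has compact support, by properness. The element $e_\chi$ is the Kasparov-Mishchenko projection. We put
$$p_f=\Pi(e_f),\qquad p=p_\chi,\qquad L_G=p(\EG).$$
Thus $\cL(L_G)=p\,\cL(\EG)\,p$ and $\cK(L_G)=p\,\cK(\EG)\,p$.

Since $\varepsilon$ is faithful, $\EG$ embeds in its completion $\cH$ for the $C_0(X)$-valued inner product $\varepsilon(\ip{\cdot,\cdot}_B)$. On the dense subspace $\Gamma$ this inner product is
$$\ip{\alpha,\beta}(x)=\sum_{h\in G_x}\ip{\alpha(h),\beta(h)}.$$
Applying $\varepsilon$ to $\ip{k\alpha,k\alpha}_B\leq\|k\|^2\ip{\alpha,\alpha}_B$ shows that each $k\in\cL(\EG)$ extends to $\cH$. This gives an injective, hence isometric, $*$-homomorphism, which we regard as an inclusion
\begin{equation}\label{incl}
\cL(\EG)\subset\cL(\cH).
\end{equation}
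Extension by zero from $X$ to $G$ defines an isometry $\iota:E\to\EG$. As an operator from $E$ to $\cH$ it is adjointable, with $\iota^*\alpha=\alpha|_X$.

\begin{lemma}\label{cpt}
If $a\in\cK(E)$, then $a\otimes1\in\cK(\EG)$. If $k\in\cK(\EG)$, then $\iota^*k\in\cK(\cH,E)$.
\end{lemma}

\begin{proof}
The first claim follows from $\theta_{\xi,\eta}\otimes1=\theta_{\iota\xi,\iota\eta}$. For the second, let $(a_i)$ be an approximate unit of $\cK(E)$. Then $a_i\otimes1\to1$ strongly on $E\otimes_{C_0(X)}B$, so $(a_i\otimes1)k\to k$ in norm. Hence $\iota^*k$ is the norm limit of the compact operators $\iota^*(a_i\otimes1)k=a_i\iota^*k$.
\end{proof}

For $\xi\in E_c$ and $b\in C_c(G)$ we define
$$(W\xi)(g)=\chi V_g\,\xi(s(g)),\qquad (\xi b)(x)=\sum_{h\in G_x}V_h^{-1}\xi(r(h))\,b(h).$$

\begin{lemma}\label{W}
Let $\xi,\eta\in E_c$, $b\in C_c(G)$, $\alpha\in\Gamma$ and $f\in C_c(Y)$. Then $W\xi\in\Gamma$, $\xi b\in E_c$, and
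\begin{equation}\label{inner}
(W\xi)b=W(\xi b),\qquad \ip{W\xi,W\eta}_B(g)=\ip{\xi(r(g)),V_g\,\eta(s(g))}.
\end{equation}
The map $W$ extends to an adjointable isometry $E\to\cH$. Moreover $W^*\Gamma\subset E_c$ and
\begin{equation}\label{pf}
(p_f\alpha)(g)=fV_g\,(W^*\alpha)(s(g)).
\end{equation}
In particular $p=WW^*$ and $\iota^*p_f=fW^*$, and $WE_c$ is a dense subspace of $L_G$.
\end{lemma}

\begin{proof}
For $u\in C_c(Y)$, properness gives $\chi V_gu=0$ for $g$ outside a compact set. So $W\xi\in\Gamma$. Next, the section $x\mapsto\sum_{h\in G_x}V_h^{-1}u\,\alpha(h)$ is continuous and compactly supported, since $s$ is a local homeomorphism. It is fixed by any function equal to $1$ on the compact set $(\supp u)\cdot(\supp\alpha)$, so it lies in $E_c$. This applies to $\xi b$, and also to
$$\alpha^\flat(x)=\sum_{h\in G_x}V_h^{-1}\chi\,\alpha(h).$$

The first identity in \eqref{inner} follows from $V_{gh^{-1}}=V_gV_h^{-1}$. The second follows from \eqref{one}, since
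$$\ip{W\xi,W\eta}_B(g)=\sum_{h\in G_{r(g)}}\ip{V_h^{-1}\chi^2V_h\,\xi(r(g)),\,V_g\,\eta(s(g))}.$$
Taking $g\in X$ shows that $W$ extends to an isometry $E\to\cH$. We have $\ip{W\xi,\alpha}=\ip{\xi,\alpha^\flat}$ term by term. So $\alpha\mapsto\alpha^\flat$ is contractive for the norm of $\cH$ and extends to the adjoint $W^*$.

Finally $e_f(\cdot,k)V_k=fV_k\chi$. The substitution $k=gh^{-1}$ therefore gives
$$(p_f\alpha)(g)=fV_g\sum_{h\in G_{s(g)}}V_h^{-1}\chi\,\alpha(h),$$
which is \eqref{pf}. Taking $f=\chi$ gives $p=WW^*$, and taking $g\in X$ gives $\iota^*p_f=fW^*$. Density follows from $p\Gamma=WW^*\Gamma\subset WE_c=pWE_c\subset L_G$.
\end{proof}

\subsection{Comparison with the reduced $C^*$-algebra}

Here is the precise form of Theorem \ref{A}. It is stated using the inclusion \eqref{incl}.

\begin{theorem}\label{Morita}
The formula $\Psi(T)=WTW^*$ defines an injective unital $*$-homomorphism $\Psi:D^*_G(Y,E)\to\cL(L_G)$ which maps $C^*_G(Y,E)$ onto $\cK(L_G)$. The module $L_G$ is full if $E=\cE_{Y'}$, and also if $E=\cE_Y$ and the action is free.
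\end{theorem}

We begin with the commutator identity.

\begin{proposition}\label{key}
For every $T\in D^*_G(Y,E)$ we have
$$WTW^*-(T\otimes1)\,p\ \in\ \cK(\EG).$$
Consequently $WTW^*\in\cL(L_G)$, and $WTW^*\in\cK(L_G)$ if $T\in C^*_G(Y,E)$.
\end{proposition}

\begin{proof}
By \eqref{incl}, $\cK(\EG)$ is closed in $\cL(\cH)$. So for the first claim we may assume that $T$ has finite propagation. Lemma \ref{prop} gives $f\in C_c(Y)$ with $\chi f=\chi$ and $\chi T=\chi Tf$. Let $\alpha\in\Gamma$ and $\zeta=W^*\alpha$. Both $\zeta$ and $T\zeta$ lie in $E_c$, and the invariance of $T$ and \eqref{pf} give
$$(WT\zeta)(g)=\chi V_gT\,\zeta(s(g))=\chi Tf\,V_g\,\zeta(s(g))=\chi T\,(p_f\alpha)(g).$$
Thus $WTW^*=(\chi T\otimes1)p_f$. Also $p=(\chi\otimes1)p_f$ by \eqref{pf}. Therefore
$$WTW^*-(T\otimes1)\,p=\bigl([\chi,T]\otimes1\bigr)\,p_f,$$
and this belongs to $\cK(\EG)$ by Lemma \ref{cpt}.

Now let $T\in D^*_G(Y,E)$ be arbitrary. The first claim shows that $WTW^*\in\cL(\EG)$, and clearly $WTW^*=p\,WTW^*p$. If $T\in C^*_G(Y,E)$, take any $f\in C_c(Y)$ with $\chi f=\chi$. Then $(T\otimes1)p=(T\chi\otimes1)p_f$ belongs to $\cK(\EG)$ by Lemma \ref{cpt}, and hence so does $WTW^*$.
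\end{proof}

\begin{proposition}\label{onto}
Let $\xi,\eta\in E_c$ and $k=\theta_{W\xi,W\eta}\in\cK(L_G)$. Then $S=W^*kW$ belongs to $C^*_G(Y,E)$, and $WSW^*=k$.
\end{proposition}

\begin{proof}
Clearly $S\in\cL(E)$ and $WSW^*=pkp=k$. For $\zeta\in E_c$, \eqref{inner} gives $S\zeta=\xi\ip{W\eta,W\zeta}_B$. Explicitly,
\begin{equation}\label{rank}
S_x=\sum_{h\in G_x}\theta_{\xi_h,\eta_h},\qquad\text{where }\ \xi_h=V_h^{-1}\xi(r(h)),\quad \eta_h=V_h^{-1}\eta(r(h)),
\end{equation}
the sum being finite on each vector of the dense subspace $C_c(Y_x)E_x$.

Since $V_g\xi_h=\xi_{hg^{-1}}$, and likewise for $\eta$, the operator $S$ is invariant.

Choose $f\in C_c(Y)$ fixing $\xi$ and $\eta$, and put $K=\supp f$. If $u\,\theta_{\xi_h,\eta_h}v\neq0$, then $\supp u$ and $\supp v$ both meet $Kh$. As $d$ is invariant, $S$ has propagation at most $\max_{K\times_\rho K}d$.

Finally, for $u\in C_c(Y)$ the operator
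$$uS=uW^*kW=\iota^*(p_uk)W$$
is compact, by Lemmas \ref{W} and \ref{cpt}. Exchanging $\xi$ and $\eta$ replaces $S$ by $S^*$, so $Su$ is compact too, and hence so is $[S,u]$. These conclusions extend to $u\in C_0(Y)$ by density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Morita}]
Since $W$ is an isometry with $WW^*=p$, Proposition \ref{key} shows that $\Psi$ is an injective unital $*$-homomorphism into $\cL(L_G)$ which maps $C^*_G(Y,E)$ into $\cK(L_G)$. The image of $C^*_G(Y,E)$ is closed. By Proposition \ref{onto} and the density of $WE_c$ in $L_G$, it is all of $\cK(L_G)$.

For fullness, let $E=\cE_Z$ and $x\in X$. We look for $\xi\in C_c(Z)$, not identically zero on $Z_x$, such that $\xi(z)\xi(zg)=0$ whenever $g\notin X$.

If $Z=Y'$, take $u\in C_c(Y)$ not identically zero on $Y_x$. Put $\xi(y,h)=u(y)$ for $h\in X$, and $\xi(y,h)=0$ otherwise.

If $Z=Y$ and the action is free, the set $\{(y,yg):g\notin X\}$ is closed in $Y\times Y$ by properness, and it misses the diagonal. So we may take a bump function with small support around a point of $Y_x$.

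In both cases \eqref{inner} shows that $\ip{W\xi,W\xi}_B$ lies in $C_0(X)$ and does not vanish at $x$. As $x$ is arbitrary, the closed ideal spanned by $\ip{L_G,L_G}_B$ contains $C_0(X)$. It then contains an approximate unit of $B$, so it equals $B$.
\end{proof}

Let $[L_G]_*:K_*(\cK(L_G))\to K_*(B)$ be the map induced by the module $L_G$, as in Appendix \ref{app}. We set $\cM_*=[L_G]_*\circ\Psi_*$, and Theorem \ref{A} follows.

\begin{remark}\label{same}
For $E=\cE_Z$, with $Z=Y$ or $Y'$, this is the map $\cM_*$ of \cite{BR}. On $C_c(Z)$, the product $\xi b$ and the inner product in \eqref{inner} are the formulas which define the module $L^2_G(Z)$ there. Moreover $WC_c(Z)$ is dense in $L_G$. Indeed, let $\xi=f\xi\in E_c$ with $f$ real, and let $\xi_n\in C_c(Z)$ tend to $\xi$ in $E$. Since $Wf=p_f^*\iota$, we get $W(f\xi_n)\to W\xi$ in $\EG$. So $W$ identifies $L^2_G(Z)$ with $L_G$. Finally, the isomorphism $\Phi_*$ of \cite{BR} sends $\theta_{\xi,\eta}$ to the operator \eqref{rank}, so it coincides with $\Psi^{-1}$.
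\end{remark}

\section{The boundary map and the Baum-Connes map}

From now on $E$ is countably generated. This is automatic for $\cE_Y$ and $\cE_{Y'}$ when $G$ and $Y$ are second countable. We use the same symbols for maps and for their extensions to matrices and direct sums.

\subsection{The Paschke-Higson and assembly maps}

The groups $K_0(Q^*_G(Y,E))$ and $K_1(Q^*_G(Y,E))$ are generated by the classes of projections and unitaries $z\in M_n(Q^*_G(Y,E))$, respectively. Lift $z$ to $T\in M_n(D^*_G(Y,E))$, with $T=T^*$ if $z$ is a projection, and put
\begin{equation}\label{F}
F=2T-1\quad\text{or}\quad F=\begin{pmatrix}0&T^*\\ T&0\end{pmatrix},
\end{equation}
respectively. Then $F$ is an $m\times m$ matrix over $D^*_G(Y,E)$, with $m=n$ or $m=2n$. In the second case $E^m=E^n\oplus E^n$ is graded. The Paschke-Higson map is defined by
$$\cP_*[z]=[E^m,F]\ \in\ KK^{*+1}_G(Y,X):=KK^{*+1}_G(C_0(Y),C_0(X)).$$

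The map $\mu_Y$ is descent followed by the Kasparov product with the class of $e_\chi$ \cite{Tu}. Descent sends $[E^m,F]$ to $[(\EG)^m,\Pi,F\otimes1]$. The product with $[e_\chi]$ is the pull-back along the homomorphism $\C\to C_0(Y)\rtimes_rG$, $1\mapsto e_\chi$. Hence
\begin{equation}\label{mu}
\mu_Y\cP_*[z]=[(\EG)^m,\,p,\,F\otimes1]\ \in\ KK^{*+1}(\C,B)=K_{*+1}(B),
\end{equation}
where the middle entry is the operator by which $1\in\C$ acts.

\subsection{Proof of the compatibility theorem}

\begin{proof}[Proof of Theorem \ref{B}]
Let $z$ and $F$ be as above. By Theorem \ref{Morita}, $\Psi$ is a unital morphism from the extension \eqref{ext} to the extension
$$0\to\cK(L_G)\to\cL(L_G)\to\cL(L_G)/\cK(L_G)\to0.$$
Naturality of the boundary maps and formula \eqref{fred} of the appendix give
$$\cM_{*+1}\partial_*[z]=[L_G]_*\,\partial[\Psi(z)]=[L_G^m,\,1,\,\Psi(F)].$$
Adding the degenerate cycle $((1-p)(\EG)^m,0,0)$ turns the last cycle into
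$$((\EG)^m,\,p,\,WFW^*).$$
By Proposition \ref{key}, applied to the entries of $F$, the operator $(WFW^*-F\otimes1)\,p$ is compact. So this cycle is a compact perturbation of the cycle in \eqref{mu}, and the two have the same class.
\end{proof}

\appendix
\section{Fredholm operators on Hilbert modules}\label{app}

We recall the standard identification $KK^*(\C,B)=K_*(B)$ for a $\sigma$-unital $C^*$-algebra $B$, in the form used above.

Let $H_B$ be the standard module, so that $K_*(\cK(H_B))=K_*(B)$. A Hilbert $B$-module $L$ induces a map $[L]_*:K_*(\cK(L))\to K_*(B)$, which is the Morita isomorphism when $L$ is full. If $L$ is countably generated, then $L\oplus H_B\cong H_B$ by Kasparov's stabilization theorem, and $[L]_*$ is induced by the inclusion $\cK(L)\subset\cK(L\oplus H_B)$.

Let $L$ be countably generated, and let $z$ be a projection or a unitary in $M_n(\cL(L)/\cK(L))$. Build $F$ from a lift of $z$ as in \eqref{F}, and let $\partial$ be the boundary map of the ideal $\cK(L)\subset\cL(L)$. Then
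\begin{equation}\label{fred}
[L^m,\,1,\,F]=[L]_*\,\partial[z].
\end{equation}
For $L=H_B$, this formula is how the identification $KK^*(\C,B)=K_*(B)$ is constructed \cite[\S17.5]{Blackadar}, and it fixes the sign conventions. For general $L$, replace $z$ by the projection $z\oplus0$, or by the unitary $z\oplus1$, over $L\oplus H_B\cong H_B$. This adds a degenerate cycle to the left-hand side. It leaves the right-hand side unchanged, by naturality of $\partial$.

\end{document}
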